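\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hawkes processes with inhibition]{A short proof of the limit theorems for Hawkes processes with inhibition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Law of Large Numbers, the Central Limit Theorem and the large deviation results of Cattiaux, Colombani and Costa for Hawkes processes with a signed, compactly supported reproduction function. The moments of the renewal cycles come from one pathwise inequality and a counting argument, with no dominating process, cluster representation or queue. The deviation upper bounds come from the maximal inequality for supermartingales. As a complement, we show that the large deviation principle for the number of points needs no additional moment assumption.
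\end{abstract}

\maketitle

\section{Introduction.}

A Hawkes process \cite{hawkes} is a point process in which each point modifies the rate of the later ones. We consider the process $N$ on $(0,+\infty)$, with points $U_1<U_2<\cdots$, whose intensity is
\begin{equation}\label{eqint}
\Lambda(t)=\Big(\lambda+\sum_{U_i<t}h(t-U_i)\Big)^+ .
\end{equation}
The positive part of the \emph{reproduction function} $h$ describes excitation and its negative part describes inhibition. The question is the behaviour of $N_t=N((0,t])$ for large $t$.
\medskip

For $h\ge0$ the process is a Poisson collection of Galton--Watson clusters \cite{HO}, a description from which Bordenave and Torrisi \cite{BT} derived a large deviation principle (LDP). For non linear processes, stability goes back to Br\'emaud and Massouli\'e \cite{BM} and the Central Limit Theorem (CLT) to Zhu \cite{zhuclt}. Recently Cheng and Wang \cite{CW} obtained a functional CLT for integrable signed kernels under a Lipschitz spectral radius condition.

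Cattiaux, Colombani and Costa \cite{CCC} assume only that $h$ has compact support and that $\|h^+\|_1<1$, so that the inhibition may be arbitrarily strong. They prove a Law of Large Numbers (LLN), a CLT and large deviation results. Following Costa, Graham, Marsalle and Tran \cite{CGMT}, they cut the path into i.i.d.\ cycles, of duration $\tau$ and with $W$ points. Two difficulties then have to be overcome.
\medskip

The first one is to bound the tails of $\tau$ and $W$. In \cite{CCC} this is done by coupling $N$ with the linear process associated with $h^+$, decomposing the latter into clusters, and using the estimates of \cite{CGMT} on an $M/G/\infty$ queue together with those of \cite{BT}. The multivariate moment bounds of \cite{SRR} also go through clusters.

We work with $N$ alone. Each point adds at most $\|h^+\|_1<1$ to the future integrated intensity, while producing a point uses up a standard exponential amount of it. Hence the points cannot be too dense, many time blocks contain few of them, and each such block has a fixed chance of being followed by an empty one, which ends the cycle.

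The second difficulty is the large deviation theory of the sum over completed cycles. In \cite{CCC} it is taken from the companion paper \cite{CCC2}, which contracts an LDP for empirical measures and then removes two approximations. Borovkov and Mogulskii (see \cite{Bor}) and Zamparo \cite{Zam} treat general cumulative processes more directly, by Cram\'er's theorem. We use none of these results. Our upper bounds are one application of a maximal inequality. Our lower bound follows the Cram\'er approach, and it is short because a cycle begins with an exponential waiting time.
\medskip

Several ideas are borrowed. The cycles are those of \cite{CGMT}, and the passage from their moments to the LLN and the CLT is the standard one, also used in \cite{CCC}. The exponential variables above come from the classical time change of a point process. Bounding the integrated intensity by the number of points is a device used by Zhu \cite{zhuthesis}. The maximal inequality is applied as in Lundberg's bound for ruin probabilities, and the role of the equation $\E e^{x\tau+yW}=1$ for regenerative processes is known from \cite{KC,GW}. Our contribution is the direct proof of the moment bound, the resulting short route to the limit theorems of \cite{CCC}, and Theorem \ref{thmfull}, which to our knowledge is new and is not needed for the rest.

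\section{Notation, definitions and results.}

\subsection{The process}
The hypotheses are those of \cite{CCC}, and they hold throughout.

\begin{hyp}
We have $\lambda>0$, there is no point in $(-\infty,0]$, and $h:(0,+\infty)\to\R$ is measurable with
$$L:=\sup\{t>0: h(t)\neq0\}<+\infty,\qquad \rho:=\int_0^\infty h^+(t)\,dt<1 .$$
\end{hyp}

We write the proofs for $L>0$. If $h\equiv0$, set $L=0$. Then $W=1$ below, and the steps which use $L>0$ (tail bounds for $W$, truncation of $W$) are trivial.

We use the Poisson embedding of \cite{BM}. Let $Q$ be a Poisson process of unit intensity on $(0,+\infty)^2$, and let $(\F_t)$ be its filtration in the first coordinate. Put $U_0=0$. Given $U_1,\dots,U_n$, let $U_{n+1}$ be the abscissa of the first atom of $Q$ under the graph of
$$g_n(u)=\Big(\lambda+\sum_{i=1}^n h(u-U_i)\Big)^+,\qquad u>U_n .$$
This function is integrable on bounded intervals and equals $\lambda$ after $U_n+L$, so $U_n<U_{n+1}<\infty$ a.s. Then $N=\sum_{n\ge1}\delta_{U_n}$ has intensity \eqref{eqint}. Write $D_t=N((t-L,t])$. We need only the following three properties.

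\begin{prop}\label{propbasic}
\leavevmode
\begin{itemize}
\item[(A)] There are i.i.d.\ standard exponential variables $E_1,E_2,\dots$ such that for all $n$
$$E_1+\dots+E_n\le\lambda(U_{n+1}-U_1)+\rho n .$$
In particular $U_n\to\infty$ a.s.
\item[(B)] If $T$ is a stopping time, then on $\{T<\infty\}$
$$\Proba\big(N((T,T+L])=0\mid\F_T\big)\ge e^{-\lambda L-\rho D_T}.$$
\item[(C)] On $\{T<\infty,\,D_T=0\}$, the points after $T$, shifted by $-T$, form given $\F_T$ a copy of $N$.
\end{itemize}
\end{prop}

\begin{proof}
We use the strong Markov property of $Q$. Given $\F_{U_n}$, the area $E_n=\int_{U_n}^{U_{n+1}}g_n$ swept before meeting an atom is standard exponential. It is $\F_{U_{n+1}}$-measurable, so the $E_n$ are i.i.d. Integrating $\Lambda(u)\le\lambda+\sum_{U_i<u}h^+(u-U_i)$ over $(U_1,U_{n+1}]$ gives the inequality in (A). As $\rho<1$, the strong law then gives $U_n\to\infty$.

The probability in (B) is $\exp(-\int_T^{T+L}g_{N_T})$, and only the $D_T$ points of $(T-L,T]$ contribute to $g_{N_T}$ after time $T$. This gives (B). If $D_T=0$, the construction after $T$ is the original one applied to the shift of $Q$, which gives (C).
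\end{proof}

\subsection{The cycles}
Let $S_0=0$, and let $S_1<S_2<\cdots$ be the successive times $U_n+L$, $n\geq1$, for which $U_{n+1}>U_n+L$. These are stopping times and $D_{S_i}=0$. Set
$$\tau_i=S_i-S_{i-1},\qquad W_i=N((S_{i-1},S_i]),\qquad(\tau,W)=(\tau_1,W_1).$$
Thus $W=\inf\{n\ge1:U_{n+1}-U_n>L\}$ and $\tau=U_W+L$, so that
\begin{equation}\label{eqtau}
L\le\tau\le U_1+LW ,
\end{equation}
where $U_1$ is exponential with parameter $\lambda$.

\begin{prop}\label{propmom}
We have $\theta_0:=\sup\{\theta:\E e^{\theta W}<\infty\}>0$, and $\E e^{\alpha\tau}<\infty$ for some $\alpha>0$.
\end{prop}

By (C), it follows that all the $S_i$ are finite and that the pairs $(\tau_i,W_i)$ are i.i.d. Put
$$\Sigma_n=W_1+\dots+W_n,\qquad M_t=\max\{n:S_n\le t\},\qquad\hat N_t=\Sigma_{M_t},\qquad m=\frac{\E W}{\E\tau}.$$
Then
\begin{equation}\label{eqsand}
S_{M_t}\le t<S_{M_t+1},\qquad \hat N_t\le N_t\le\Sigma_{M_t+1}=\hat N_t+W_{M_t+1}.
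\end{equation}

\subsection{LLN, CLT and deviations}
The first statement gathers Theorems 2.9 and 2.10 of \cite{CCC}.

\begin{thm}[\textbf{LLN and CLT}]\label{thmclt}
As $t\to\infty$, $N_t/t\to m$ a.s., and
$$\sqrt t\,\Big(\frac{N_t}{t}-m\Big)\Longrightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=\frac{\Var(W-m\tau)}{\E\tau}.$$
\end{thm}

\begin{definition}
Let $\psi(x,y)=\ln\E e^{x\tau+yW}$, and let $\psi^*$ be its convex conjugate. For $z\in\R$, the rate functions of \cite{CCC} are
$$J(z)=\inf_{\beta>0}\beta\,\psi^*\Big(\frac1\beta,\frac z\beta\Big),\qquad
\tilde J(z)=\sup_{\delta>0}\ \liminf_{n\to\infty}\ \inf_{|z'-z|<\delta}J_n(z'),$$
where $J_n$ is defined as $J$ with $W\wedge n$ in place of $W$. We shall mostly use
$$I(z)=\sup_{(x,y)\in C}(x+yz),\qquad C=\{(x,y)\in\R^2:\E e^{x\tau+yW}\le1\}.$$
\end{definition}

The next proposition translates from one to the other.

\begin{prop}\label{proprate}
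The function $I$ is non-negative, vanishes at $m$ and has compact level sets. It is the lower semicontinuous envelope of $J$, so that
\begin{equation}\label{eqenv}
\inf_OI=\inf_OJ\quad\text{for every open set }O\subset\R .
\end{equation}
If $\theta_0=+\infty$, then $I=\tilde J$.
\end{prop}

\begin{thm}[\textbf{Deviations}]\label{thmld}
Let $X$ be either $N$ or $\hat N$.
\begin{itemize}
\item[(i)] If $\theta_0=+\infty$, then $X_t/t$ satisfies the LDP with good rate function $I=\tilde J$: for $F$ closed and $O$ open,
$$\limsup_{t\to\infty}\frac1t\ln\Proba\Big(\frac{X_t}t\in F\Big)\le-\inf_FI,\qquad
\liminf_{t\to\infty}\frac1t\ln\Proba\Big(\frac{X_t}t\in O\Big)\ge-\inf_OI .$$
\item[(ii)] If $\theta_0<+\infty$, then for $a>0$, $\kappa\in(0,1)$ and either choice of sign,
$$\limsup_{t\to\infty}\frac1t\ln\Proba\Big(\pm\Big(\frac{X_t}t-m\Big)\ge a\Big)\le-\min\Big[\inf_{\pm(z-m)\ge\kappa a}J(z)\,,\,(1-\kappa)\theta_0a\Big].$$
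\end{itemize}
\end{thm}

This contains Theorem 2.12 and Corollary 2.13 of \cite{CCC}. For the upper tail of $N_t$, the factor $1-\kappa$ improves on their $(1-\kappa)/2$. For the lower tails, the half-line printed in \cite{CCC} contains $m$, and we have stated the stronger inequality which is clearly intended.

For $N$ itself, the distinction between the two cases can be removed.

\begin{thm}\label{thmfull}
Whatever the value of $\theta_0$, $N_t/t$ satisfies the LDP with good rate function $I$.
\end{thm}

\section{An example with explicit calculations: long cycles.}

Proposition 2.6 of \cite{CCC} states that $\E e^{\alpha\tau}<\infty$ for all $\alpha<\alpha_0=\min(\lambda,(\rho-\ln\rho-1)/L)$, and a value of $\theta_0$ is deduced from $\alpha_0$. We do not claim these explicit constants, because $\alpha_0$ is too large in general. The limit theorems need only some exponential moment, and Theorem \ref{thmld} is stated with the best possible $\theta_0$.

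Take $\lambda=1$, $\rho=e^{-3}$ and $h=\frac\rho2\mathbf 1_{(0,2]}$, so that $L=2$ and $\alpha_0=1$. Since $\Lambda\ge1$, the process $N$ contains a Poisson process of rate $1$ with the same first point. The first cycle cannot end before this Poisson process has a gap longer than $2$. Summing over the number $k$ of shorter gaps which precede it, we get
$$\E e^{\tau/2}\ge e^{-2}\sum_{k\ge0}\Big(\int_0^2e^{u/2}e^{-u}\,du\Big)^k=e^{-2}\sum_{k\ge0}\big(2-2e^{-1}\big)^k=+\infty .$$

The same example shows that Theorem \ref{thmfull} fails for $\hat N$. Indeed $\Proba(\hat N_t=0)=\Proba(\tau>t)$, so $\limsup t^{-1}\ln\Proba(\hat N_t=0)\ge-1/2$. On the other hand, \eqref{eqtau} shows that $(x,y)\in C$ if $0\le x<\lambda$ and $-y$ is large enough, so $I(0)\ge1$.

\section{Proofs.}

Apart from basic probability, we use the following textbook facts.
\begin{itemize}
\item \emph{Anscombe's theorem} \cite[Section 1.3]{Gut}. If the $\xi_i$ are i.i.d., centered, of variance $v<\infty$, and $M_t/t\to c\in(0,\infty)$ in probability, then $t^{-1/2}\sum_{i\le M_t}\xi_i\Rightarrow\mathcal N(0,cv)$.
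\item \emph{Ville's inequality.} A non-negative supermartingale with $Y_0=1$ satisfies $\Proba(\sup_nY_n\ge b)\le1/b$ for $b>0$.
\item \emph{Cram\'er's lower bound} \cite[Section 6.1]{DZ}. The mean of $n$ i.i.d.\ vectors of $\R^2$ with log-Laplace transform $\psi$ lies in a given neighbourhood of $v$ with probability at least $e^{-n\psi^*(v)-o(n)}$.
\item \emph{Convex duality} \cite{Roc,Sion}, for Proposition \ref{proprate} only. The biconjugate of a proper convex function on $\R^2$ is its lower semicontinuous envelope. For a function which is affine in each of two finite-dimensional variables, $\inf$ and $\sup$ over non-empty convex sets commute if one of the sets is compact.
\end{itemize}

\subsection{Proof of Proposition \ref{propmom}}
Fix an integer $K\ge4\lambda L/(1-\rho)$, and put
$$r=\frac{1+\rho}2<1,\qquad p=e^{-\lambda L-\rho K}.$$
We claim that for all $n\ge1$
\begin{equation}\label{eqtail}
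\Proba(W>Kn)\le(re^{1-r})^{Kn}+(1-p)^n .
\end{equation}
Since $re^{1-r}<1$, this gives $\theta_0>0$. The statement on $\tau$ then follows from \eqref{eqtau} and the Cauchy--Schwarz inequality.

For $k\ge1$, let $Z_k$ be the number of points in the block $(U_1+(k-1)L,\,U_1+kL]$, and let $A=\{Z_1+\dots+Z_{2n}\ge Kn\}$.
\smallskip

\emph{Many points.} On $A$ we have $U_{Kn+1}-U_1\le2nL$, so (A) yields
$$E_1+\dots+E_{Kn}\le2n\lambda L+\rho Kn\le rKn .$$
Chernoff's bound gives $\Proba(A)\le(re^{1-r})^{Kn}$.
\smallskip

\emph{Few points.} Call the $k$-th block \emph{light} if $Z_k<K$. Outside $A$, more than $n$ of the first $2n$ blocks are light. If moreover $W>Kn$, none of these $2n$ blocks is empty, since an empty block would force $W\le1+Z_1+\dots+Z_{2n}\le Kn$. Hence on $\{W>Kn\}\setminus A$, each of the first $n$ light blocks is followed by a non-empty block.

The right endpoints $T_1,T_2,\dots$ of the successive light blocks are stopping times, with $T_{j+1}\ge T_j+L$ and $D_{T_j}<K$. Applying (B) at $T_n,\dots,T_1$ in turn gives $\Proba(\{W>Kn\}\setminus A)\le(1-p)^n$. This proves \eqref{eqtail}.\qed

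\begin{rmq}
If $h\le0$, then (B) at $T=U_1,\dots,U_n$ gives $\Proba(W>n)\le(1-e^{-\lambda L})^n$, which is Proposition 2.7 of \cite{CCC}.\hfill$\diamondsuit$
\end{rmq}

\subsection{Proof of the LLN and CLT}
The variables $\xi_i=W_i-m\tau_i$ are i.i.d., centered and square integrable. By \eqref{eqsand} and the strong law, $M_t/t\to1/\E\tau$ a.s. By the Borel--Cantelli lemma, $(W_n+m\tau_n)/\sqrt n\to0$ a.s. Therefore
$$\Big|N_t-mt-\sum_{i\le M_t}\xi_i\Big|\le W_{M_t+1}+m\tau_{M_t+1}=o(\sqrt t)\quad\text{a.s.}$$
Theorem \ref{thmclt} follows from the strong law and Anscombe's theorem for the $\xi_i$.\qed

\subsection{Proof of Proposition \ref{proprate}}
The set $C$ is convex and contains $0$, and Jensen's inequality gives
\begin{equation}\label{eqjensen}
x+ym\le0\quad\text{for }(x,y)\in C .
\end{equation}
So $I\ge0=I(m)$, and $I$ is lower semicontinuous as a supremum of affine functions. Moreover $C$ contains $(0,-1)$ and, by dominated convergence, a point with $0<y<\theta_0$ and $-x$ large. Thus $I(z)\to\infty$ as $|z|\to\infty$, and the level sets are compact.

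The next computation is that of \cite[Theorem 13.5]{Roc}. The function $H(v)=\inf_{\beta>0}\beta\psi^*(v/\beta)$ is non-negative, proper and convex on $\R^2$, and $H(a,b)=aJ(b/a)$ for $a>0$. Since $\psi$ is convex and lower semicontinuous, $H^*=\sup_{\beta>0}\beta\psi$, which is $0$ on $C$ and $+\infty$ elsewhere. The lower semicontinuous envelope of $H$ is thus $H^{**}(a,b)=\sup_{C}(ax+by)$. Taking $(a,b)=(1,z)$ shows that $I$ is the envelope of $J$.
\smallskip

Now let $\theta_0=+\infty$, and define $C_n$ and $I_n$ with $W\wedge n$ in place of $W$. By \eqref{eqenv} for $W\wedge n$, we may replace $J_n$ by $I_n$ in the definition of $\tilde J$.

Let $(x,y)\in C$, $s\in(0,1)$ and $\varepsilon>0$. By H\"older's inequality and dominated convergence,
$$\E e^{s(x\tau+y(W\wedge n))}\le\Big(\E e^{\frac{s}{1-s}|y|(W-n)^+}\Big)^{1-s}\longrightarrow1 .$$
As $\tau\ge L$, we get $(sx-\varepsilon,sy)\in C_n$ for large $n$. Hence $\tilde J(z)\ge s(x+yz)-\varepsilon$, and so $\tilde J\ge I$.

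Conversely let $0<c<\tilde J(z)$. For some $\delta>0$ and all large $n$, exchanging $\inf$ and $\sup$,
$$c<\inf_{|z'-z|\le\delta}I_n(z')=\sup_{(x,y)\in C_n}\big(x+yz-\delta|y|\big).$$
Choose a point of $C_n$ where the last bracket exceeds $c$, and multiply it by $c/(x+yz)<1$. We obtain $(x_n,y_n)\in C_n$ with $x_n+y_nz=c$ and $\delta|y_n|\le c$. This sequence is bounded, and by Fatou's lemma its limit points belong to $C$. Hence $I(z)\ge c$, and so $I\ge\tilde J$.\qed

\subsection{Proof of Theorem \ref{thmld}}\label{secld}
\emph{Upper bounds.} We first show that for every $t>0$
\begin{equation}\label{eqville}
\Proba(\Sigma_{M_t}\ge zt)\le e^{-tI(z)}\ \text{ if }z>m,\qquad
\Proba(\Sigma_{M_t+1}\le zt)\le e^{-tI(z)}\ \text{ if }z<m .
\end{equation}
We may assume $z\ge0$, since otherwise the event is empty. Let $(x,y)\in C$ with $x+yz>0$; if there is no such pair, $I(z)=0$ and there is nothing to prove. By \eqref{eqjensen}, $y(z-m)>0$ and $-yz<x\le-ym$, so
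\begin{equation}\label{eqsigns}
x<0<y\ \text{ if }z>m,\qquad y<0<x\ \text{ if }0\le z<m .
\end{equation}
Since $S_{M_t}\le t<S_{M_t+1}$, the event in \eqref{eqville} implies in both cases that $xS_n+y\Sigma_n\ge t(x+yz)$ for some $n$. But $e^{xS_n+y\Sigma_n}$ is a supermartingale, by the definition of $C$. Ville's inequality bounds the probability by $e^{-t(x+yz)}$, and \eqref{eqville} follows by optimizing.

Next, $M_t\le t/L$ by \eqref{eqtau}, so $\Proba(W_{M_t+1}>\delta t)\le(1+t/L)\,\Proba(W>\delta t)$. Together with \eqref{eqsand}, \eqref{eqville} and Markov's inequality, this gives for $0<\delta<a$
\begin{equation}\label{equp}
\limsup_{t\to\infty}\frac1t\ln\Proba\Big(\pm\Big(\frac{X_t}t-m\Big)\ge a\Big)\le-\min\big[I(m\pm(a-\delta))\,,\,\theta_0\delta\big].
\end{equation}

If $\delta<(1-\kappa)a$, the point $m\pm(a-\delta)$ lies in the open half-line $\{\pm(z-m)>\kappa a\}$. Using \eqref{eqenv} and letting $\delta\uparrow(1-\kappa)a$, we obtain (ii).

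If $\theta_0=+\infty$, we let $\delta\downarrow0$ instead. By lower semicontinuity, the left hand side of \eqref{equp} is at most $-I(m\pm a)$. A closed set $F$ not containing $m$ is covered by at most two half-lines which point away from $m$ and have their endpoints in $F$. This gives the upper bound in (i), which is trivial when $m\in F$.
\medskip

\emph{Lower bound.} Here $\theta_0$ is arbitrary. Let $z\in O$ and $\beta>0$, and put $v=(1/\beta,z/\beta)$. Take $\varepsilon\in(0,1)$ so small that $(1-\varepsilon)z\in O$, and let $n=\lfloor\beta(1-\varepsilon)t\rfloor$. If $V$ is a small enough neighbourhood of $v$ and $t$ is large, the event $(S_n,\Sigma_n)/n\in V$ implies
$$(1-2\varepsilon)t\le S_n\le t\quad\text{and}\quad\Sigma_n/t\in O .$$
By (C), given $\F_{S_n}$, the interval $(S_n,S_n+2\varepsilon t]$ is empty with probability $e^{-2\lambda\varepsilon t}$. When both events occur, $N_t=\hat N_t=\Sigma_n$. Cram\'er's lower bound yields
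$$\liminf_{t\to\infty}\frac1t\ln\Proba(X_t/t\in O)\ge-\beta\psi^*(v)-2\lambda\varepsilon .$$
Let $\varepsilon\to0$, optimize in $\beta$ and $z$, and use \eqref{eqenv}.\qed
\medskip

The limit theorems of \cite{CCC} are now proved. It remains to establish the complement.

\subsection{Proof of Theorem \ref{thmfull}}
The lower bound was obtained above. For the upper bound, it is enough to prove that
\begin{equation}\label{eqlaplace}
\sup_{t\ge0}\E e^{xt+yN_t}<\infty\quad\text{for all }(x,y)\in C\text{ with }xy<0 .
\end{equation}
Indeed \eqref{eqsigns} and Markov's inequality then give the exponential rate $I(z)$ for $\Proba(N_t\ge zt)$ if $z>m$, and for $\Proba(N_t\le zt)$ if $z<m$. Closed sets are handled as in Section \ref{secld}.
\smallskip

\emph{Ending the current cycle.} Let $s\ge0$ and $T=S_{M_s+1}$. Optional stopping of $e^{xS_n+y\Sigma_n}$ at $M_s+1$ gives $\E e^{xT+yN_T}\le1$. If $D_s=0$, then by (C) the pair $(T-s,N_T-N_s)$ has, given $\F_s$, the law of $(\tau,W)$. If $D_s\ge1$, then by (B) the interval $(s,s+L]$ is empty with conditional probability at least $e^{-\lambda L-D_s}$, and in that case $T\le s+L$ and $N_T=N_s$. Conditioning on $\F_s$, we get
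\begin{equation}\label{eqpenal}
\E e^{xs+yN_s-D_s}\le B:=\max\big(e^{-\psi(x,y)},\,e^{(\lambda+|x|)L}\big).
\end{equation}
When $x>0$ this also holds for $s<0$, where $N_s=D_s=0$.
\smallskip

\emph{Removing $D_s$ by averaging.} Let $G$ be an integer-valued variable, independent of $N$, with $\Proba(G>j)=(1+|y|)^{-j}$ for $j\ge0$. Then $\Proba(G=j)\le|y|\,\Proba(G>j)$. Put $s=t+\sgn(y)\,GL$, and let $\E_G$ be the expectation in $G$ alone. We claim that
\begin{equation}\label{eqaverage}
\E_G D_s\le\E_G\big[y(N_s-N_t)\big],
\end{equation}
the right hand side being a.s.\ finite by the LLN. We compare the contributions of each point. If $y>0$, a point of $(t+(j-1)L,t+jL]$, $j\ge1$, contributes $\Proba(G=j)$ on the left and $y\,\Proba(G\ge j)$ on the right. If $y<0$, a point of $(t-(j+1)L,t-jL]$, $j\ge0$, contributes $\Proba(G=j)$ on the left and $|y|\,\Proba(G>j)$ on the right. No other point contributes, so \eqref{eqaverage} holds.

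By Jensen's inequality and \eqref{eqaverage},
$$\E_G\,e^{xs+yN_s-D_s}\ge e^{xt+yN_t-|x|L\,\E G}.$$
Taking expectations and using \eqref{eqpenal} gives $\E e^{xt+yN_t}\le Be^{|x|L\,\E G}$, which proves \eqref{eqlaplace}.\qed

\section{Final comments.}

The bounds $\lambda/(1+\lambda L)\le m\le\lambda/(1-\rho)$, obtained in \cite{CCC} from two couplings, also follow directly. The upper one comes from (A) and the strong law. The lower one comes from \eqref{eqtau} and $W\ge1$, which give $\E\tau\le(\lambda^{-1}+L)\,\E W$.

The form \eqref{eqint} of the intensity was used only through Proposition \ref{propbasic} and the law of $U_1$. The compact support of $h$, on the other hand, is essential in (B) and (C). Regeneration times for unbounded memory are constructed in \cite{Gra,Raad}, and we do not know whether their moments can be bounded by an equally direct count.

\end{document}
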